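# THE CRITICAL BANDWIDTH WITHOUT STRONG APPROXIMATION

Claude

*Autonomous unpublished manuscript*

Hall, Minnotte and Zhang (2004) derived, by strong approximation, a limit law for $n^{1/5}$ times the critical bandwidth of a density estimator with a compactly supported kernel. We give a direct proof. The sample enters only through the local empirical process at the mode, of which we need just weak convergence and Doob's inequality. One deterministic bound then controls all locations and all bandwidths at once. We also prove a continuity property of the limit that the earlier argument leaves unjustified. For bandwidths in the range treated by that argument, the theorem holds under exactly the original assumptions. For unrestricted bandwidths, it holds for every admissible density if and only if the kernel is log-concave, as the biweight and triweight are.

*AMS 2000 subject classifications.* Primary 62G07; secondary 62G20, 60F17.

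*Key words and phrases.* Bump hunting, critical bandwidth, local empirical process, log-concavity, unimodality.

## 1. Introduction

Silverman's (1981) test rejects unimodality when a large bandwidth is needed to remove all but one of the bumps of a kernel density estimator. With a compactly supported kernel, bumps can reappear as the bandwidth grows, so the critical bandwidth must be defined as the last one at which the estimator is not unimodal. The main asymptotic result of Hall, Minnotte and Zhang (2004), hereafter HMZ, is their Theorem 3.2. It states that $n^{1/5}$ times this bandwidth converges in distribution to the corresponding functional of a Gaussian field.

Their argument appeals three times to the embedding of Komlós, Major and Tusnády (1976): for the slope away from the mode, for the curvature near the mode, and for the local limit. The resulting uniform estimates are stated without detailed proof, and the limiting field is studied separately.

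The present proof needs no embedding and no rate of approximation. After one integration by parts, the noise in the slope and in the curvature is a weighted average of values of the local empirical process. That process grows more slowly than $|s|^{3/4}$, whereas the mean slope grows linearly. This single comparison confines every spurious bump, on the natural scale, to a compact set, for the estimator and for its limit alike. Ordinary weak convergence does the rest.

Two points in HMZ need repair. First, the passage to their (5.11) treats the zeros of the limiting slope as simple, uniformly over an interval of bandwidths. In fact there is a double zero at the limiting critical bandwidth itself. One has to show that no double zero occurs at a larger bandwidth, since it could create bumps in the estimator that are invisible in the limit. This is Theorem 2.1, and it accounts for the longest part of our proof.

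Second, HMZ work with bandwidths below some $H(n)\to0$, and assert that larger ones may be ignored. That is false for some of the kernels they allow. Theorem 2.2 proves their limit law on the restricted range with no added assumption, and Theorem 2.3 identifies the kernels for which the restriction can be removed. The results are stated in Section 2 and proved in Section 3.

For the Gaussian kernel, the size of the critical bandwidth was studied by Silverman (1983) and Mammen, Marron and Fisher (1992), and its limit distribution by Hall and York (2001). Ameijeiras-Alonso, Crujeiras and Rodríguez-Casal (2019) review this literature. For compactly supported kernels we know of no proof other than that of HMZ. Localising by a growth bound on the empirical process is a familiar device; see Kim and Pollard (1990). Our treatment of smooth kernels in Theorem 2.1 is in the tradition of Bulinskaya (1961), and Lemma 3.2 is a crude integrated analogue of a result of Davis (1983). The role of log-concavity comes from Ibragimov (1956).

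## 2. Large-sample theory for the critical bandwidth

### 2.1. Preliminaries

Let $X_1,\dots,X_n$ be independent with density $f$, and put
$$K_h(x)=h^{-1}K(x/h),\qquad \hat f_h(x)=n^{-1}\sum_{i=1}^nK_h(x-X_i).$$
Our assumptions are conditions (3.3) and (3.4) of HMZ:

(2.1) $f$ has support $[a,b]$ and is of class $C^2$ there; $f(a)=f(b)=0$ and $f'(a+)>0>f'(b-)$; and $f'$ has exactly one zero $x_0$ in $(a,b)$, at which $f''(x_0)<0$.

(2.2) $K$ is a symmetric density with support $[-1,1]$, strictly decreasing on $[0,1]$, of class $C^1$ on the line, and with three bounded derivatives on $[-1,1]$.

We take $x_0=0$ and write $\sigma^2=f(0)$ and $c=-f''(0)$.

Let $g$ be a continuous function with one-sided derivatives everywhere. Say that $g$ has an *upcrossing* if $g(s)<0<g(t)$ for some $s<t$. Call a zero of $g$ *bad* if at least one of the one-sided derivatives there is nonnegative. An upcrossing contains a bad zero, namely the last zero before $t$. Consequently, on an interval with no bad zero, $g$ vanishes at most once, passing from positive to negative.

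The estimator $\hat f_h$ is unimodal when $\hat f_h'$ has no upcrossing. Since $\hat f_h'\ge0$ to the left of $a$ and $\hat f_h'\le0$ to the right of $b$, an upcrossing can occur only inside $[a,b]$. Define
$$h_{\rm crit}(H)=\sup\{h\le H:\hat f_h\text{ is not unimodal}\},$$
and let $h_{\rm crit}$ be the supremum over all $h>0$. Both are positive with probability 1 when $n\ge2$. The second is definition (2.3) of HMZ, and the first is the version analysed in their Section 5.4.

In Theorem 2.2, the lower bound is obtained from upcrossings and the upper bound from the absence of bad zeros. The result is therefore unchanged if "unimodal" is taken to exclude shoulders and flat tops.

### 2.2. The limiting bandwidth

Let $B$ be a two-sided standard Brownian motion. For $t\in\mathbb R$ and $u>0$, put
$$Z(t,u)=\sigma u^{-2}\int K'\Big(\frac{t-s}{u}\Big)\,dB(s),\qquad G(t,u)=Z(t,u)-ct.$$
After reversing the direction of the Brownian motion, $G$ is the field $\omega'$ of HMZ. Define
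$$U=\sup\{u:G(\cdot,u)\text{ has an upcrossing}\},\qquad U^+=\sup\{u:G(\cdot,u)\text{ has a bad zero}\}.$$

**Theorem 2.1.** *If* (2.2) *holds and $\sigma,c>0$, then $0<U=U^+<\infty$ with probability* 1.

Since $G(t,u)\to\mp\infty$ as $t\to\pm\infty$, it follows that $G(\cdot,u)$ has exactly one zero, a downcrossing, for every $u>U$. Thus $U$ is the variable $U_{\rm crit}$ of HMZ, and their Theorem 3.1 is included.

### 2.3. Convergence in distribution

**Theorem 2.2.** *Assume* (2.1) *and* (2.2). *There exists $H_0>0$ such that, whenever $H(n)\le H_0$ and $n^{1/5}H(n)\to\infty$,*
$$n^{1/5}h_{\rm crit}\{H(n)\}\to U\quad\text{in distribution}.$$
*Moreover, $h_{\rm crit}(H_0)\to0$ with probability* 1.

To define the unrestricted $h_{\rm crit}$, HMZ ask that $K$ be concave near 0. This is automatic under (2.2) if $K$ has finitely many points of inflection, which is part of their definition of strict unimodality.

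**Theorem 2.3.** *Assume* (2.2), *and that $K$ is concave near* 0. *Then $h_{\rm crit}$ is finite with probability* 1 *for every $n$ and every $f$ satisfying* (2.1). *Furthermore:*

(i) *If $K$ is log-concave, then $n^{1/5}h_{\rm crit}\to U$ in distribution for every such $f$.*

(ii) *If $K$ is not log-concave, then there is such an $f$ for which, with probability* 1, *$h_{\rm crit}\ge1$ for all large $n$.*

Part (i) covers the kernels $C_\theta(1-x^2)_+^\theta$ with $\theta=2$ or $\theta\ge3$, which are all the multiweight kernels that satisfy (2.2). Part (ii) applies to the kernel proportional to $(1-x^2)_+^4+(1-100x^2)_+^4$, for which $K(0.1)^2<K(0)K(0.2)$. So Theorem 3.2 of HMZ cannot hold as printed for all kernels.

For a particular $f$, the proof of (i) needs only that $(K_h*f)'$ have no bad zero in $[a,b]$ for any $h>0$.

## 3. Technical arguments

### 3.1. A deterministic bound

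For a right-continuous function $w$ with left limits, define
$$Tw(t,u)=u^{-2}\int_{-1}^1K''(z)\,w(t-uz)\,dz. \tag{3.1}$$
Because $K'(\pm1)=0$, integration by parts shows that this equals $u^{-2}\int K'\{(t-s)/u\}\,dw(s)$ whenever $w$ has locally bounded variation or is a Brownian motion. In particular, $Z=T(\sigma B)$.

Put $\kappa=K''(1-)$. The function $\ell=(K''-\kappa)1_{[-1,1]}$ is Lipschitz on the whole line. Substituting $s=t-uz$ in (3.1) and differentiating gives the right derivative
$$\partial_tTw(t,u)=u^{-3}\Big[\kappa\{w(t+u)-w(t-u)\}+\int_{-1}^1\ell'(z)\,w(t-uz)\,dz\Big]. \tag{3.2}$$
The left derivative is the same with left limits of $w$. Below, $\partial_t$ denotes either one.

Let $\|w\|=\sup_s|w(s)|/(1+|s|)^{3/4}$. By (3.1) and (3.2), with $C$ depending only on $K$,
$$|Tw(t,u)|+u\,|\partial_tTw(t,u)|\le C\|w\|\,u^{-2}(1+|t|+u)^{3/4}. \tag{3.3}$$

**Lemma 3.1.** *Given $\gamma,v,M>0$, there exists $R<\infty$ with the following property. Suppose that $\|w\|\le M$, $u\ge v$, and $t$ is a bad zero of $m+Tw(\cdot,u)$, where $m$ is differentiable and*
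$$|m(t)|\ge\gamma|t|\ \text{ if }|t|\ge2u,\qquad m'(t)\le-\gamma\ \text{ if }|t|<2u. \tag{3.4}$$
*Then $|t|+u\le R$.*

*Proof.* If $|t|\ge2u$, then (3.3) gives $\gamma|t|\le CMv^{-2}(1+2|t|)^{3/4}$. This bounds $|t|$, and hence $u$. If $|t|<2u$, then (3.3) gives $\gamma u\le CMv^{-2}(1+3u)^{3/4}$. This bounds $u$, and hence $|t|$. ∎

### 3.2. Proof of Theorem 2.1

Since $\|B\|<\infty$ almost surely, Lemma 3.1 with $m(t)=-ct$ gives $U\le U^+<\infty$.

The variables $G(2ju,u)$, $1\le j\le N$, are independent and normal, with means $-2cju$ and variance proportional to $u^{-3}$. As $u\downarrow0$, the probability that no negative one precedes a positive one tends to $(N+1)2^{-N}$. As $N$ is arbitrary, $U>0$ almost surely.

It remains to prove that $U^+\le U$. Subscripts $t$ and $u$ will denote partial derivatives. A zero at which $G_t>0$ gives an upcrossing, so we need consider only *double zeros*, at which $G=G_t=0$. By (3.2),
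$$Z_t(t,u)=\sigma\kappa u^{-3}\{B(t+u)-B(t-u)\}+Y(t,u), \tag{3.5}$$
where $Y(t,u)=\sigma u^{-3}\int\ell\{(t-s)/u\}\,dB(s)$.

The continuous fields $Y$ and $Z$ almost surely belong to the Sobolev space $W^{1,4}_{\rm loc}$ of the half-plane $u>0$. Indeed, $\ell$ and $K'$ are Lipschitz with compact support, so either field $V$ satisfies $E|V(p)-V(q)|^4=O(|p-q|^4)$ on compact sets. By Fatou's lemma, on any compact rectangle the difference quotients of $V$ in each coordinate are almost surely bounded in $L^4$ along a subsequence. A weak limit of these is a weak derivative.

We use two standard facts about a continuous $W^{1,4}_{\rm loc}$ map $\Psi$ on a planar domain.

- It is locally Hölder of order $\frac12$ and differentiable almost everywhere [Evans and Gariepy (1992), Sections 4.5 and 6.2].
- If its values are in $\mathbb R^2$, then $\int_E|\det D\Psi|=\int\#\{p\in E:\Psi(p)=y\}\,dy$ for every measurable $E$ [Marcus and Mizel (1973); see also Malý (1994), Section 1].

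It follows that almost every $y$ is a *regular value*: at each of its preimages, $\Psi$ is differentiable with nonzero Jacobian.

*Case* 1: $\kappa=0$ (for example, the triweight). Here $Z_t=Y$, so the map $\Psi=(Z-tZ_t,\,Z_t)$ lies in $W^{1,4}_{\rm loc}$. Temporarily redefine $G=Z-\alpha-\beta t$, where $\alpha\in\mathbb R$ and $\beta>0$, and define $U$ and $U^+$ accordingly. The double zeros of $G$ are exactly the preimages of $(\alpha,\beta)$ under $\Psi$.

Suppose that $(\alpha,\beta)$ is a regular value, with preimage $(t_0,u_0)$. The Jacobian there is $-Z_{tt}Z_u$, so both factors are nonzero. Since $Z_{tt}\ne0$, the two values $G(t_0\pm\delta,u_0)$ have the same strict sign for small $\delta>0$. Since $Z_u\ne0$, there are $u$ arbitrarily near $u_0$ for which $G(t_0,u)$ has the opposite sign, while the signs of $G(t_0\pm\delta,u)$ are unchanged. Three alternating signs include an upcrossing, so $u_0\le U$. Hence $U^+=U$ at every regular value.

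By Fubini's theorem, $P(U^+>U)=0$ for almost every $(\alpha,\beta)$. But this probability does not depend on $(\alpha,\beta)$, because the fields $Z(t+t_1,u)$ and $\lambda^{3/2}Z(\lambda t,\lambda u)$ have the same law as $Z$ for all $t_1$ and all $\lambda>0$. It therefore vanishes at $(0,c)$.

*Case* 2: $\kappa\ne0$ (for example, the biweight). Put $I_s(r)=\int_0^r\{B(s+x)-B(s)\}\,dx$.

**Lemma 3.2.** *With probability* 1, $\liminf_{r\downarrow0}r^{-3/2}|I_s(r)|<\infty$ *for every $s$.*

*Proof.* Let $S_N(s)=\sum_{k=1}^N8^kI_s(4^{-k})$. Since $I_s(r)=\int_0^r(r-x)\,dB(s+x)$, the $j$th and $k$th terms have covariance at most $\frac12 2^{-|j-k|}$. So $S_N(s)$ is centred normal with variance at most $3N/2$, and $P\{|S_N(s)|>3N\}\le2e^{-3N}$.

Fix an integer $L$. As $e^3>8$, the Borel–Cantelli lemma shows that, for all large $N$, $|S_N|\le3N$ on the grid $8^{-N}\mathbb Z\cap[-L,L]$. Since $B$ is locally Hölder of order $\frac13$, moving $s$ by at most $8^{-N}$ changes $S_N(s)$ by $O(2^{-N}\sum_{k\le N}2^k)=O(1)$. Thus, almost surely, $S_N(s)=O(N)$ for every $s$.

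If $r^{-3/2}|I_s(r)|\to\infty$ for some $s$, then by continuity $I_s(r)$ has constant sign for small $r$. This forces $|S_N(s)|/N\to\infty$, a contradiction. ∎

Fix a compact rectangle $Q$ in the half-plane. Let $\tau$ be the least value of $t+u$ over double zeros in $Q$, with $\tau=\infty$ if there are none. Let $(\mathcal F_s)$ be the augmented filtration generated by the increments of $B$ to the left of $s$. The fields $G$ and $G_t$ are continuous, and their values at $(t,u)$ are $\mathcal F_{t+u}$-measurable. Hence $\tau$ is a stopping time.

On $\{\tau<\infty\}$, let $(t_0,u_0)$ be the double zero in $Q$ with $t_0+u_0=\tau$ and least $u_0$, and put $\rho=t_0-u_0$. These variables are $\mathcal F_\tau$-measurable. Integrating (3.5) from $t_0$, and using the Hölder continuity of $Y$, we obtain
$$G(t_0+r,u_0)=\sigma\kappa u_0^{-3}\{I_\tau(r)-I_\rho(r)\}+O(r^{3/2})\qquad\text{as }r\downarrow0. \tag{3.6}$$

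Condition on $\mathcal F_\tau$. This fixes $I_\rho(r)$ for $r\le2u_0$, and Lemma 3.2 supplies a sequence $r_k\downarrow0$ along which $r_k^{-3/2}I_\rho(r_k)$ is bounded. By the strong Markov property, $I_\tau$ is conditionally distributed as $I_0$. In particular, each $r_k^{-3/2}I_\tau(r_k)$ is $N(0,\frac13)$. This sequence therefore exceeds any given level infinitely often with positive probability, and so with probability 1 by Blumenthal's zero–one law. By symmetry it is also unbounded below.

It now follows from (3.6) that $G(\cdot,u_0)$ changes sign infinitely often to the right of $t_0$. So it has an upcrossing, and $u_0\le U$. Thus, almost surely, every rectangle with rational corners that contains a double zero meets the set $\{u\le U\}$. Shrinking such rectangles to a given double zero gives $U^+\le U$. ∎

### 3.3. Proof of Theorem 2.2

Let $F$ and $F_n$ be the true and empirical distribution functions. Put $D_n=F_n-F$, $g_h=K_h*f$ and $\varepsilon=n^{-1/5}$, and define the local empirical process
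$$B_n(s)=\varepsilon^{-3}\{D_n(\varepsilon s)-D_n(0)\}.$$
Then $\hat f_h'(x)=g_h'(x)+TD_n(x,h)$. On rescaling, this becomes
$$G_n(t,u):=\varepsilon^{-1}\hat f'_{\varepsilon u}(\varepsilon t)=m_n(t,u)+TB_n(t,u),\qquad m_n(t,u)=\varepsilon^{-1}g'_{\varepsilon u}(\varepsilon t).$$

*The mean.* Since $f(a)=f(b)=0$, we have $g_h'(x)=\int K(z)f'(x-hz)\,dz$, with $f'=0$ outside $[a,b]$. By (2.1), $-f'(x)/x$ extends to a positive continuous function on $[a,b]$. Let $4\gamma$ be its minimum, and choose $H_0$ so that $[-3H_0,3H_0]\subset(a,b)$ and $f''\le-\gamma$ on that interval. For $h\le H_0$ and $x\in[a,b]$,
$$|g_h'(x)|\ge\gamma|x|\ \text{ if }|x|\ge2h,\qquad g_h''(x)\le-\gamma\ \text{ if }|x|<2h. \tag{3.7}$$
In the first case $f'(x-hz)$ does not change sign for $|z|\le1$, and it has modulus at least $2\gamma|x|$ on the half of that range where $x-hz$ lies between 0 and $x$. In the second case $g_h''(x)$ is an average of values of $f''$ on $[-3H_0,3H_0]$.

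Hence $m_n(\cdot,u)$ satisfies (3.4) whenever $\varepsilon u\le H_0$ and $\varepsilon t\in[a,b]$. Also, by the symmetry of $K$ and the continuity of $f''$, we have $m_n\to-ct$ and $\partial_tm_n\to-c$ locally uniformly.

*The noise.* First, $B_n$ converges weakly to $\sigma B$ in the Skorokhod space $D(\mathbb R)$, by the usual proof of Donsker's theorem. Indeed, $B_n(s)$ is a sum of independent centred terms bounded by $\varepsilon^2$, and the covariances converge to those of $\sigma B$, so the finite-dimensional laws converge. Since $f\le\sigma^2$, the multinomial moments give
$$E\big[\{B_n(s)-B_n(r)\}^2\{B_n(t)-B_n(s)\}^2\big]\le3\sigma^4(t-r)^2,\qquad r\le s\le t,$$
which is the tightness criterion of Billingsley [(1999), Theorem 13.5].

Second, $\|B_n\|$ is bounded in probability. If $\alpha_n$ is the uniform empirical process, then $\alpha_n(p)/(1-p)$ is a martingale on $[0,1)$. Doob's inequality gives $E\sup_{q\le p}\alpha_n(q)^2\le8p$ for $p\le\frac12$. By symmetry about $\frac12$, the bound $16p$ holds for all $p$. For $s\ge0$, the process $B_n(s)$ has the law of $\varepsilon^{-1/2}\alpha_n\{F(\varepsilon s)-F(0)\}$, and negative $s$ are treated in the same way. Therefore $E\sup_{|s|\le L}B_n(s)^2\le32\sigma^2L$. Summing over dyadic ranges of $1+|s|$,
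$$E\|B_n\|^2\le32\sigma^2\sum_{k\ge0}2^{-3k/2}\,2^{k+1}<\infty.$$

*Passage to the limit.* Every subsequence has a further subsequence along which the pair $(B_n,\|B_n\|)$ converges in law, and it suffices to work along the latter. The critical bandwidth is a function of $B_n$. By Skorokhod's representation theorem we may thus assume that, almost surely, $B_n\to\sigma B$ locally uniformly and $\sup_n\|B_n\|<\infty$. By (3.1) and (3.2),
$$G_n\to G\quad\text{and}\quad\partial_tG_n\to\partial_tG\quad\text{locally uniformly on }\mathbb R\times(0,\infty). \tag{3.8}$$

If $G(\cdot,u)$ has an upcrossing, then for large $n$ so does $G_n(\cdot,u)$, and $\varepsilon u\le H(n)$. Hence
$$\liminf\varepsilon^{-1}h_{\rm crit}\{H(n)\}\ge U.$$

Now let $v>U^+$. Suppose that, for infinitely many $n$, $G_n(\cdot,u_n)$ has a bad zero $t_n$ with $\varepsilon t_n\in[a,b]$ and $v\le u_n\le H_0/\varepsilon$. By Lemma 3.1 the points $(t_n,u_n)$ are bounded. By (3.8), any limit point is a bad zero of $G(\cdot,u)$ with $u\ge v$, which is impossible. Hence
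$$\limsup\varepsilon^{-1}h_{\rm crit}\{H(n)\}\le U^+.$$
Since $U=U^+$ by Theorem 2.1, the limit law follows.

*Fixed bandwidths.* Return to the original sample, and let $0<h_1\le h_2<\infty$. By the Glivenko–Cantelli theorem and (3.3), $TD_n$ and its one-sided derivatives in $x$ almost surely tend to zero uniformly on $[a,b]\times[h_1,h_2]$. Also, $g_h'(x)$ and $g_h''(x)$ are jointly continuous in $(x,h)$. Taking limit points as above, we obtain:

(3.9) If $g_h'$ has no bad zero in $[a,b]$ for any $h\in[h_1,h_2]$, then almost surely, for all large $n$, $\hat f_h$ is unimodal for every $h\in[h_1,h_2]$.

By (3.7), this applies with $h_2=H_0$ and any $h_1\in(0,H_0]$. So $h_{\rm crit}(H_0)\to0$ almost surely. ∎

### 3.4. Proof of Theorem 2.3

Suppose that $K$ is concave on $[-\eta,\eta]$. For $h\ge(b-a)/\eta$, every summand of $\hat f_h$ is concave on $[a,b]$, so $\hat f_h$ is unimodal. Thus $h_{\rm crit}\le(b-a)/\eta$.

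(i) By (3.9) and Theorem 2.2, it suffices to show that $g_h'$ has no bad zero in $[a,b]$ for any $h>0$. For then, almost surely, $h_{\rm crit}=h_{\rm crit}(H_0)$ for all large $n$.

Let $x\in[a,b]$, put $J=(x-h,x+h)\cap(a,b)$, and suppose that
$$g_h'(x)=\int_JK_h(x-y)f'(y)\,dy=0.$$
Then $f'$ changes sign on $J$, so $0\in J$. By log-concavity, $\psi(y)=K_h'(x-y)/K_h(x-y)$ is nondecreasing. Subtracting $\psi(0)g_h'(x)=0$ from $g_h''(x)$ gives
$$g_h''(x)=\int_J\{\psi(y)-\psi(0)\}K_h(x-y)f'(y)\,dy\le0,$$
because $f'(y)$ has the sign of $-y$. Equality would make $\psi$ constant on $J$. Letting $y\to x$ shows that the constant would be 0, contrary to the strict monotonicity of $K$. So $g_h''(x)<0$.

(ii) Ibragimov (1956) proved that a nondegenerate distribution has a unimodal convolution with every unimodal distribution if and only if it has a log-concave density. Hence there are a unimodal law $\mu$ and points $x_1<x_2<x_3$ such that
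$$(K*\mu)(x_2)<\min\{(K*\mu)(x_1),\,(K*\mu)(x_3)\}. \tag{3.10}$$
As $K$ is bounded and continuous, (3.10) persists for all laws weakly close to $\mu$. These include one with a density $f$ satisfying (2.1): approximate $\mu$ by a unimodal step density, then tilt its flat pieces slightly and smooth its jumps.

For this $f$, the strong law of large numbers shows that, almost surely, $\hat f_1$ satisfies the inequality (3.10) for all large $n$. It is then not unimodal, and $h_{\rm crit}\ge1$. ∎
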